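\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\BD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
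\newcommand{\RR}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{Components of partial Steinberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial Steinberg variety is the fiber product of two partial
Grothendieck--Springer maps of a reductive Lie algebra in characteristic
zero. When one of the two parabolic subgroups is a Borel subgroup, we prove
that every irreducible component is normal and Cohen--Macaulay. This was
known when both are Borel subgroups. We also determine which of these
components are Gorenstein and which are smooth.

For two arbitrary parabolic subgroups, the normalization of every component
is Cohen--Macaulay, and normality is decided by a condition on Weyl group
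invariants. As an application, the trianguline variety is normal and
Cohen--Macaulay at its generic crystalline points, with no regularity
assumption on the Hodge--Tate weights.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}
Let $G$ be a connected reductive group over an algebraically closed field $k$
of characteristic zero, with Lie algebra $\fg$ and Weyl group $W$. A set $I$
of simple reflections determines a parabolic subgroup $P_I$ and a
generically finite projective morphism
\[
\tg_I=\{(gP_I,x)\in G/P_I\times\fg\mid x\in\Ad_g\fp_I\}\longrightarrow\fg .
\]
For $I=\emptyset$ this is the Grothendieck--Springer map $\tg\to\fg$. We call
\[
X^{I,J}=\tg_I\times_{\fg}\tg_J
\]
a \emph{partial Steinberg variety}. Its irreducible components $X^{I,J}_w$
are indexed by the double cosets $W_IwW_J$. We abbreviate
$Z_w=X_w^{\emptyset,\emptyset}$ and $X_w^J=X_w^{\emptyset,J}$.

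The components $Z_w$ are well understood. Bezrukavnikov--Riche showed that
their structure sheaves are the kernels of a braid group action, and that
they are Cohen--Macaulay \cite[Theorem~2.2.1]{BR12}.
Breuil--Hellmann--Schraen proved that they are normal
\cite[Theorem~2.3.6]{BHS19}. In the same paper, the $Z_w$ are shown to be
local models for the trianguline variety at generic crystalline points with
regular Hodge--Tate weights.

Wu extended this local model to non-regular weights \cite{Wu24}. There $Z_w$
is replaced by $X_w^J$, with $J$ recording the coincidences among the
weights. Wu proved that $X_w^J$ is unibranch at the relevant points, which
gives the local irreducibility of the trianguline variety. To our knowledge,
it has remained open whether $X_w^J$ is normal, and whether it is
Cohen--Macaulay.

For Schubert varieties, one passes from $G/B$ to $G/P$ either through the
smooth projection or through a compatible Frobenius splitting; see
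\cite{Ram85,BK05}. Neither method applies directly here. The map
$\tg\to\tg_J$ is not flat for $J\ne\emptyset$. Moreover, an open subset of
$\tg\times_\fg\tg$ is smooth and surjective over $\ft\times_{\ft/W}\ft$. The
latter is a graded complete intersection with positive $a$-invariant as soon
as $G$ has a simple factor of rank at least two. Its reductions modulo $p$
are then not $F$-pure, so no splitting is compatible with all the $Z_w$.

\subsection{Main results}
Our first theorem answers both questions.

\begin{thmintro}[Theorem~\ref{thm:main}]
For every $J$ and every $w\in W$, the variety $X_w^J$ is normal and
Cohen--Macaulay. The projection $\pi:Z_w\to X_w^J$ satisfies
$\RR\pi_*\CO_{Z_w}=\CO_{X_w^J}$ and
$\RR\pi_*\omega_{Z_w}=\omega_{X_w^J}$.
\end{thmintro}

With two parabolic subgroups, normality can fail. Put $R=k[\ft]$, where
$\ft$ is a Cartan subalgebra.

\begin{thmintro}[Theorem~\ref{thm:two} and Corollary~\ref{cor:forest}]
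The normalization of $X_w^{I,J}$ is Cohen--Macaulay. The variety $X_w^{I,J}$
is normal if and only if the subalgebras $R^{W_I}$ and $R^{wW_Jw^{-1}}$
generate $R^{W_I\cap wW_Jw^{-1}}$. For $G=\mathrm{GL}_n$, this holds if and
only if the bipartite graph attached to the double coset is a forest.
\end{thmintro}

Let $W^J$ be the set of minimal representatives of $W/W_J$, and let
$\Inv(w)$ be the set of positive roots $\gamma$ with $w\gamma<0$. Let
$\Lambda_J$ be the lattice of integral weights orthogonal to the simple
coroots of $J$.

\begin{thmintro}[Theorem~\ref{thm:gor}]
Let $w\in W^J$.
\begin{enumerate}
\item $X_w^J$ is Gorenstein if and only if some $\lambda\in\Lambda_J$
satisfies $\langle\lambda,\gamma^\vee\rangle=1$ for all $\gamma\in\Inv(w)$.
\item $X_w^J$ is smooth if and only if it is locally factorial, if and only
if $w$ is a product of distinct simple reflections outside $J$.
\end{enumerate}
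\end{thmintro}

The condition in (1) says that $w$ is $\lambda$-minuscule in the sense of
Peterson; see \cite{Ste01}. It is analogous to the criterion of Woo--Yong for
Schubert varieties \cite{WY06}. Hellmann--Hernandez--Schraen found that
$Z_{w_0}$ is not Gorenstein for $\mathrm{GL}_3$ \cite{HHS24}. For
$J=\emptyset$, products of distinct simple reflections already appear in the
study of smooth points in \cite{BHS19}.

Combining Theorem~1 with Wu's local model gives the following.

\begin{corintro}[Corollary~\ref{cor:tri}]
The trianguline variety is normal and Cohen--Macaulay at every generic
crystalline point.
\end{corintro}

Theorems~1 and~2 rest on a vanishing criterion for direct images along
$\tg\to\tg_I$. Pushing forward and pulling back along this map is a direct
summand of a product of rank-one reflection functors. This is a coherent
analogue of Soergel's decomposition of a Bott--Samelson bimodule
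\cite{Soe92}. We apply the criterion to the ideal of $Z_w$ in the full
Steinberg variety, on which the reflection functors can be computed from
\cite{BR12}. Bounding cohomological degrees by such functors is in the spirit
of the braid positivity of Bezrukavnikov--Mirkovi\'c \cite{BM13}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the known results that we
use. Section~\ref{sec:vanishing} proves the vanishing theorem.
Section~\ref{sec:normal} deduces Theorems~1 and~2 and the application to the
trianguline variety. Section~\ref{sec:divisors} computes divisor class groups
and proves Theorem~3.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial Grothendieck--Springer maps}
The center of $\fg$ contributes only a smooth factor to our varieties. We
therefore assume that $G$ is semisimple and simply connected. Fix a maximal
torus and a Borel subgroup $T\subset B$, with Lie algebras $\ft\subset\fb$.
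The roots of $\fb$ are the positive roots. For $x\in\fb$, let $\bar x\in\ft$
be its projection along the nilradical, and write $\beta(x)=\beta(\bar x)$
for a root $\beta$. Let $S$ be the set of simple reflections, and put
$d=\dim\fg$. Let $\fg_\reg$ be the set of elements whose centralizer has
minimal dimension. A subscript $\reg$ denotes the inverse image of
$\fg_\reg$.

For $I\subset S$, the variety $\tg_I=G\times^{P_I}\fp_I$ is smooth of
dimension $d$. Let $\pi_I:\tg\to\tg_I$ be the projection. We write $\pi_s$
and $\tg_s$ when $I=\{s\}$. The morphism
\[
\kappa:\tg\longrightarrow\ft,\qquad
(gB,x)\longmapsto\overline{\Ad_{g^{-1}}x},
\]
descends to $\kappa_I:\tg_I\to\ft/W_I$. We use the standard isomorphisms
\begin{align}
\tg_{I,\reg}&\cong\fg_\reg\times_{\ft/W}\ft/W_I,\label{eq:reg}\\
\RR\pi_{I*}\CO_{\tg}&\cong\CO_{\tg_I}\otimes_{R^{W_I}}R,\label{eq:push}
\end{align}
and the fact that $\fg_\reg\to\ft/W$ is smooth and surjective. These follow
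from Kostant's theorems \cite{Kos63}, applied to $\fg$ and to the Levi factor
of $\fp_I$. The vanishing of higher direct images in \eqref{eq:push} is the
Grauert--Riemenschneider theorem, since $\omega_{\tg}$ is trivial.

Let $\beta$ be a positive root, with root vector $e_\beta$. For general
$h\in\ker\beta\subset\ft$, the element $h+e_\beta$ is regular. Thus
$\fb_\reg$ meets each hyperplane
\[
H_\beta=\{x\in\fb\mid\beta(x)=0\},
\]
and it contains their complement. Consequently $\tg\setminus\tg_\reg$ has
codimension at least two. Since $\tg$ is a vector bundle over a projective
variety, we obtain
\begin{equation}\label{eq:units}
\Gamma(\tg_\reg,\CO)^\times=k^\times .
\end{equation}

The group $\Gm$ acts on all our varieties by scaling $x$, and linear
functions on $\fg$ have degree one. Write $\CO\langle n\rangle$ for the
trivial line bundle with a generator of degree $-n$. The canonical bundle of
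$\tg_I$ is induced by the $P_I$-module
$\det(\fg/\fp_I)^*\otimes\det\fp_I^*$, which is trivial. Hence
$\omega_{\tg_I}\cong\CO\langle-\dim\fp_I\rangle$, and
\begin{equation}\label{eq:dualizing}
\pi_I^!\CO_{\tg_I}\cong\CO_{\tg}\langle n_I\rangle,
\qquad n_I=\dim P_I/B .
\end{equation}
The number $n_I$ is the length of the longest element $w_I$ of $W_I$.

\subsection{Partial Steinberg varieties}
The part of $X^{I,J}$ lying over the $G$-orbit of $(P_I,wP_J)$ is the vector
bundle
\begin{equation}\label{eq:stratum}
G\times^{P_I\cap wP_Jw^{-1}}(\fp_I\cap\Ad_w\fp_J),
\end{equation}
which has dimension $d$. Let $X_w^{I,J}$ be its closure, with the reduced
structure.

\begin{lemma}\label{lem:lci}
Let $I,J\subset L\subset S$. The scheme $\tg_I\times_{\tg_L}\tg_J$ is a
reduced local complete intersection of dimension $d$, and the fiber product
is Tor-independent. Its irreducible components are the $X_w^{I,J}$ with
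$w\in W_L$.
\end{lemma}

\begin{proof}
As a set, it is the union of the strata \eqref{eq:stratum} for $w\in W_L$.
It is locally defined by $d$ equations in a smooth variety of dimension $2d$,
so these equations form a regular sequence. Every stratum meets the regular
semisimple locus, where the map to $\fg$ is \'etale. The scheme is therefore
Cohen--Macaulay and generically reduced, hence reduced.
\end{proof}

Put $X=\tg\times_\fg\tg$, and let $\CI_w\subset\CO_X$ be the ideal of $Z_w$.
The component $Z_e$ is the diagonal $\Delta$. The two maps
$\kappa_1,\kappa_2:X\to\ft$ induced by $\kappa$ satisfy
\begin{equation}\label{eq:weights}
\kappa_2=w^{-1}\kappa_1\qquad\text{on }Z_w .
\end{equation}
By \eqref{eq:reg}, each projection maps $Z_{w,\reg}$ isomorphically onto
$\tg_\reg$. Exchanging the two factors takes $Z_w$ to $Z_{w^{-1}}$.

\subsection{Reflection functors}
Write $D^b(Y)$ for the bounded derived category of coherent sheaves on $Y$.
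Write $D^{\le0}$ for the complexes with no cohomology in positive degrees.
Let $M$ be a smooth variety. We also use the symbol $\pi_I$ for
$\pi_I\times\id_M$, and similarly for other maps. On $D^b(\tg\times M)$,
define
\[
\Theta_I=\LL\pi_I^*\,\RR\pi_{I*},\qquad \Theta_s=\Theta_{\{s\}} .
\]
Let $*$ denote convolution of kernels, and put
$X(I)=\tg\times_{\tg_I}\tg$. Lemma~\ref{lem:lci} and base change give
\begin{equation}\label{eq:kernel}
\Theta_I\CF\cong\CO_{X(I)}*\CF .
\end{equation}

For $s\in S$, let $p_1,p_2:Z_s\to\tg$ be the projections, and set
\[
T_s\CF=\RR p_{1*}\LL p_2^*\CF=\CO_{Z_s}*\CF .
\]
The scheme $X(s)=\Delta\cup Z_s$ is reduced and Gorenstein, with trivial
dualizing sheaf. The ideal of $Z_s$ in it is therefore
$\mathcal Hom(\CO_\Delta,\CO_{X(s)})\cong\omega_\Delta\cong\CO_\Delta$. This
gives a distinguished triangle
\begin{equation}\label{eq:triangle}
\CF\longrightarrow\Theta_s\CF\longrightarrow T_s\CF\xrightarrow{+1}.
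\end{equation}
Taking $\CF=\CO$ and using \eqref{eq:push}, we see that the birational
morphism $p_1$ satisfies $\RR p_{1*}\CO_{Z_s}=\CO_{\tg}$. The same holds for
$p_2$ by symmetry. Since $\pi_sp_1=\pi_sp_2$, the projection formula yields
\begin{equation}\label{eq:absorb}
T_s\,\LL\pi_s^*\cong\LL\pi_s^*,\qquad
\RR\pi_{s*}\,T_s\cong\RR\pi_{s*}.
\end{equation}

We shall use the following results on the components $Z_w$.

\begin{thm}[{\cite[Theorem~2.2.1]{BR12}, \cite[Theorem~2.3.6]{BHS19}}]
\label{thm:BR}
Let $w\in W$.
\begin{enumerate}
\item If $w=s_1\cdots s_n$ is a reduced expression, then
$\CO_{Z_{s_1}}*\cdots*\CO_{Z_{s_n}}\cong\CO_{Z_w}$. In particular,
$T_s\CO_{Z_w}\cong\CO_{Z_{sw}}$ whenever $sw>w$.
\item The variety $Z_w$ is Cohen--Macaulay and normal.
\end{enumerate}
\end{thm}

\section{Vanishing of higher direct images}\label{sec:vanishing}

\subsection{A direct summand of the Bott--Samelson kernel}
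Fix $I\subset S$ and a reduced expression $w_I=s_1\cdots s_n$, so that
$n=n_I$.

\begin{prop}\label{prop:summand}
The sheaf $\CO_{X(I)}$ is a direct summand of
$\Theta_{s_1}\cdots\Theta_{s_n}\CO_\Delta$ in $D^b(\tg\times\tg)$.
\end{prop}

\begin{proof}
We construct the splitting in the $\Gm$-equivariant derived category of
$X(I)$. For $s\in I$, let
\[
\varpi_s:X(I)\longrightarrow\tg_s\times_{\tg_I}\tg
\]
be the restriction of $\pi_s\times\id$. By Lemma~\ref{lem:lci}, its target is
regularly embedded of codimension $d$ in $\tg_s\times\tg$. Its source is the
inverse image of the target and has the same codimension. Thus $\varpi_s$ is
a Tor-independent base change of $\pi_s\times\id$. In particular, it is
proper of finite Tor-dimension, and
$\varpi_s^!\CO\cong\CO\langle1\rangle$ by \eqref{eq:dualizing}. Moreover,
direct image along $X(I)\hookrightarrow\tg\times\tg$ intertwines
$\vartheta_s=\LL\varpi_s^*\RR\varpi_{s*}$ with $\Theta_s$. It suffices to
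show that $\CO=\CO_{X(I)}$ is a direct summand of
\[
\CK=\vartheta_{s_1}\cdots\vartheta_{s_n}\CO_\Delta .
\]

We first show that $\CK$ is self-dual. Let $\BD=\RR\mathcal Hom(-,\CO)$, on
either the source or the target of $\varpi_s$. Both schemes are Gorenstein,
so $\BD$ is a duality on the bounded derived category. It commutes with
$\LL\varpi_s^*$ because $\varpi_s$ has finite Tor-dimension. Grothendieck
duality gives $\BD\,\RR\varpi_{s*}\cong\RR\varpi_{s*}\,\BD\langle1\rangle$.
Therefore
\[
\BD\,\vartheta_s\cong\vartheta_s\,\BD\langle1\rangle .
\]
The first projection $q:X(I)\to\tg$ is a Tor-independent base change of
$\pi_I$, so $q^!\CO_{\tg}\cong\CO\langle n\rangle$. The diagonal is a section
of $q$, and hence $\BD\CO_\Delta\cong\CO_\Delta\langle-n\rangle$. The grading
shifts cancel, and we obtain an equivariant isomorphism $\BD\CK\cong\CK$.

A morphism $\CO\to\CF$ induces $\CO\to\RR\varpi_{s*}\CF$ by adjunction, and
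then $\CO\to\vartheta_s\CF$ by pullback. Starting from the restriction
$\CO\to\CO_\Delta$, we obtain an equivariant morphism $a:\CO\to\CK$. The
composite
\[
\CO\xrightarrow{\ a\ }\CK\cong\BD\CK\xrightarrow{\ \BD a\ }\CO
\]
is multiplication by a $\Gm$-invariant function $c$. The reduced scheme
$X(I)$ contracts onto the connected projective variety
$G/B\times_{G/P_I}G/B$. Hence $c$ is constant.

It remains to prove that $c\ne0$. Over the regular semisimple locus, $X(I)$
is the disjoint union of the $Z_y$ for $y\in W_I$, and $\varpi_s$ is the
trivial double cover identifying $Z_y$ with $Z_{sy}$. On this part of $Z_y$,
the complex $\CK$ is a free sheaf with a basis indexed by the subexpressions
of $s_1\cdots s_n$ with product $y$. The morphism $a$ sends $1$ to the sum of
the basis elements. For $y=w_I$ there is exactly one such subexpression. Thus
$a$ and $\BD a$ are isomorphisms at the generic point of $Z_{w_I}$, and
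$c\ne0$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $M$ be a smooth variety and $\CF\in D^b(\tg\times M)$. If
$\Theta_{s_1}\cdots\Theta_{s_n}\CF$ lies in $D^{\le0}$, then so does
$\RR\pi_{I*}\CF$.
\end{cor}

\begin{proof}
Convolve the splitting of Proposition~\ref{prop:summand} with $\CF$. By
\eqref{eq:kernel}, the complex $\Theta_I\CF$ is a direct summand of
$\Theta_{s_1}\cdots\Theta_{s_n}\CF$, and so lies in $D^{\le0}$. Suppose that
$\RR\pi_{I*}\CF\ne0$, and let $m$ be maximal with $R^m\pi_{I*}\CF\ne0$. Then
\[
\mathcal H^m(\Theta_I\CF)=\pi_I^*R^m\pi_{I*}\CF .
\]
This sheaf is nonzero by Nakayama's lemma, because $\pi_I$ is surjective.
Hence $m\le0$.
\end{proof}

\subsection{Reflection functors and the ideals of components}
We regard $\CO_{Z_w}$, $\omega_{Z_w}$ and $\CI_w$ as sheaves on
$\tg\times\tg$.

\begin{lemma}\label{lem:ideal}
If $sw>w$, then $T_s\CI_w\cong\CI_{sw}$.
\end{lemma}

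\begin{proof}
Lemma~\ref{lem:lci} gives
$\CO_X\cong\LL\pi_s^*\CO_{\tg_s\times_\fg\tg}$. Hence $T_s\CO_X\cong\CO_X$ by
\eqref{eq:absorb}. Apply $T_s$ to the sequence
$0\to\CI_w\to\CO_X\to\CO_{Z_w}\to0$. By Theorem~\ref{thm:BR}(1), we get a
triangle
\[
T_s\CI_w\longrightarrow\CO_X\xrightarrow{\ \varphi\ }\CO_{Z_{sw}}
\xrightarrow{+1}.
\]
Over $\fg_\reg$, both projections of $Z_s$ are isomorphisms, so $T_s$ is
exact there. It follows that $\varphi$ is surjective over $\fg_\reg$. Thus
$\varphi(1)$ is a unit on $Z_{sw,\reg}\cong\tg_\reg$. By \eqref{eq:units} it
is a nonzero constant. Therefore $\varphi$ is a nonzero multiple of the
restriction map, which is surjective with kernel $\CI_{sw}$.
\end{proof}

Let $\mathcal C$ be the class of coherent sheaves on $\tg\times\tg$ that have
a finite filtration with quotients among the $\CO_{Z_w}$, $\omega_{Z_w}$ and
$\CI_w$, for $w\in W$. Let $\Theta_s'$ be the reflection functor in the
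second factor.

\begin{lemma}\label{lem:stable}
The functors $\Theta_s$ and $\Theta_s'$ preserve $\mathcal C$.
\end{lemma}

\begin{proof}
The class $\mathcal C$ is stable under exchange of the factors, so it is
enough to treat $\Theta_s$. Suppose that $sw>w$. By \eqref{eq:triangle},
Theorem~\ref{thm:BR}(1) and Lemma~\ref{lem:ideal}, the complexes
$\Theta_s\CO_{Z_w}$ and $\Theta_s\CI_w$ are sheaves, with exact sequences
\begin{gather*}
0\longrightarrow\CO_{Z_w}\longrightarrow\Theta_s\CO_{Z_w}
\longrightarrow\CO_{Z_{sw}}\longrightarrow0,\\
0\longrightarrow\CI_w\longrightarrow\Theta_s\CI_w
\longrightarrow\CI_{sw}\longrightarrow0 .
\end{gather*}
By \eqref{eq:absorb} we have $\Theta_sT_s\cong\Theta_s$. Hence
$\Theta_s\CO_{Z_{sw}}\cong\Theta_s\CO_{Z_w}$ and
$\Theta_s\CI_{sw}\cong\Theta_s\CI_w$.

The functor $\RR\mathcal Hom(-,\CO_{\tg\times\tg})[d]$ commutes with
$\Theta_s$, by \eqref{eq:dualizing} and Grothendieck duality. It sends each
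$\CO_{Z_y}$ to $\omega_{Z_y}$, since $Z_y$ is Cohen--Macaulay. Dualizing the
first sequence shows that
$\Theta_s\omega_{Z_w}\cong\Theta_s\omega_{Z_{sw}}$ is an extension of
$\omega_{Z_w}$ by $\omega_{Z_{sw}}$. The lemma follows by induction on the
length of a filtration.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $I,J\subset S$ and $\pi=\pi_I\times\pi_J$. For every $w\in W$ and $i>0$,
\[
R^i\pi_*\CO_{Z_w}=R^i\pi_*\omega_{Z_w}=R^i\pi_*\CI_w=0 .
\]
\end{thm}

\begin{proof}
Let $\CF\in\mathcal C$. Choose reduced expressions $w_I=s_1\cdots s_n$ and
$w_J=t_1\cdots t_m$, and put $\Theta'=\Theta'_{t_1}\cdots\Theta'_{t_m}$. By
Lemma~\ref{lem:stable}, $\Theta_{s_1}\cdots\Theta_{s_n}\Theta'\CF$ is a
sheaf. Base change and Corollary~\ref{cor:criterion} give
\[
\Theta'\,\RR(\pi_I\times\id)_*\CF\cong
\RR(\pi_I\times\id)_*\,\Theta'\CF\in D^{\le0}.
\]
Now apply Corollary~\ref{cor:criterion} in the second factor, with $M=\tg_I$.
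It shows that $\RR\pi_*\CF\in D^{\le0}$.
\end{proof}

\section{Normality and Cohen--Macaulayness}\label{sec:normal}

\subsection{The Stein factorization}
The morphism $\pi=\pi_I\times\pi_J$ maps $Z_w$ onto $X_w^{I,J}$. Put
\[
Y_w=\Spec_{X_w^{I,J}}\pi_*\CO_{Z_w}.
\]
The map $\kappa_1:Z_w\to\ft$ factors through $Y_w$.

\begin{prop}\label{prop:stein}
The variety $Y_w$ is normal and Cohen--Macaulay. The morphism
$Y_w\to X_w^{I,J}\times\ft$ is a closed immersion.
\end{prop}

\begin{proof}
Normality is inherited from $Z_w$. By Theorem~\ref{thm:vanishing} and
Grothendieck duality,
\begin{equation}\label{eq:dual}
\RR\mathcal Hom\bigl(\pi_*\CO_{Z_w},\omega_{\tg_I\times\tg_J}\bigr)[d]
\cong\RR\pi_*\omega_{Z_w}=\pi_*\omega_{Z_w}.
\end{equation}
This complex is concentrated in one degree. Hence $\pi_*\CO_{Z_w}$ is a
Cohen--Macaulay sheaf, and $Y_w$ is Cohen--Macaulay.

Lemma~\ref{lem:lci} gives $\CO_X\cong\LL\pi^*\CO_{X^{I,J}}$. By the
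projection formula and \eqref{eq:push},
\[
\pi_*\CO_X\cong R\otimes_{R^{W_I}}\CO_{X^{I,J}}\otimes_{R^{W_J}}R,
\]
where the two copies of $R$ are $\kappa_1^*R$ and $\kappa_2^*R$. Since
$R^1\pi_*\CI_w=0$, this algebra surjects onto $\pi_*\CO_{Z_w}$. The two
copies of $R$ have the same image by \eqref{eq:weights}. Thus
$\pi_*\CO_{Z_w}$ is generated over $\CO_{X_w^{I,J}}$ by $\kappa_1^*R$, as
required.
\end{proof}

\begin{thm}\label{thm:main}
The variety $X_w^J$ is normal and Cohen--Macaulay. Moreover,
\[
\RR\pi_*\CO_{Z_w}=\CO_{X_w^J},\qquad
\RR\pi_*\omega_{Z_w}=\omega_{X_w^J}.
\]
\end{thm}

\begin{proof}
Here $I=\emptyset$, so $\kappa_1$ is already defined on $X_w^J$.
Proposition~\ref{prop:stein} then shows that $Y_w\to X_w^J$ is a closed
immersion. It is surjective and its target is reduced, so it is an
isomorphism. The formulas follow from Theorem~\ref{thm:vanishing} and
\eqref{eq:dual}.
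\end{proof}

\begin{cor}
The morphism $\kappa_1:X_w^J\to\ft$ is flat with Cohen--Macaulay fibers. For
$t\in\ft$, the scheme-theoretic fibers satisfy
$\RR\pi_*\CO_{(Z_w)_t}=\CO_{(X_w^J)_t}$.
\end{cor}

\begin{proof}
For every $z\in W$, the subspace $\fb\cap\Ad_z\fp_J$ contains $\ft$. Hence
the fibers of $\kappa_1$ on each stratum \eqref{eq:stratum} of
$X^{\emptyset,J}$ have dimension $d-\dim\ft$. An equidimensional morphism
from a Cohen--Macaulay variety to a smooth variety is flat, with
Cohen--Macaulay fibers. This applies to $X_w^J$ and to $Z_w$. The last
assertion follows by base change.
\end{proof}

\subsection{Two parabolic subgroups}
Fix $I$, $J$ and $w$, and put $K=W_I\cap wW_Jw^{-1}$. Let $A\subset R^K$ be
the subalgebra generated by $R^{W_I}$ and $R^{wW_Jw^{-1}}$. Then $\Spec A$ is
the image of the finite morphism
\[
\ft\longrightarrow\ft/W_I\times\ft/W_J,\qquad
t\longmapsto(W_It,\,W_Jw^{-1}t).
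\]
Its general fibers are $K$-orbits, so $R^K$ is the normalization of $A$.

\begin{thm}\label{thm:two}
The normalization of $X_w^{I,J}$ is Cohen--Macaulay, and it is a closed
subvariety of $X_w^{I,J}\times\ft/K$. The variety $X_w^{I,J}$ is normal if
and only if $A=R^K$.
\end{thm}

\begin{proof}
Scheme-theoretic images commute with flat base change. By \eqref{eq:reg} and
\eqref{eq:weights}, the restriction of $Y_w\to X_w^{I,J}$ over $\fg_\reg$ is
therefore
\begin{equation}\label{eq:regularpart}
\fg_\reg\times_{\ft/W}\ft\longrightarrow\fg_\reg\times_{\ft/W}\Spec A .
\end{equation}
Let $K$ act on the second factor of $X_w^{I,J}\times\ft$. By
\eqref{eq:regularpart}, it preserves a dense open subset of the closed
subvariety $Y_w$, and so preserves $Y_w$. The morphism
$Y_w/K\to X_w^{I,J}$ is finite and birational with normal source. It is thus
the normalization.

Taking $K$-invariants is exact. The structure sheaf of $Y_w/K$ is a direct
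summand of the Cohen--Macaulay sheaf $\pi_*\CO_{Z_w}$, and it is a quotient
of $\CO_{X_w^{I,J}}\otimes R^K$. This proves the first assertion.

If $A=R^K$, every element of $R^K$ is already a function on $X_w^{I,J}$, and
the normalization map is an isomorphism. Conversely, \eqref{eq:regularpart}
shows that an open subset of $X_w^{I,J}$ is smooth and surjective over
$\Spec A$. If $X_w^{I,J}$ is normal, then so is $A$, and $A=R^K$.
\end{proof}

For $G=\mathrm{GL}_n$, let $E_1,\dots,E_a$ be the orbits of $W_I$ on
$\{1,\dots,n\}$, and let $F_1,\dots,F_b$ be those of $wW_Jw^{-1}$. Let
$\Gamma_w$ be the bipartite graph on these $a+b$ vertices in which $E_i$ is
joined to $F_j$ when $E_i\cap F_j\ne\emptyset$.

\begin{cor}\label{cor:forest}
For $G=\mathrm{GL}_n$, the variety $X_w^{I,J}$ is normal if and only if
$\Gamma_w$ is a forest.
\end{cor}

\begin{proof}
The algebra $R^K$ is generated by the power sums in the sets of variables
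$E_i\cap F_j$, which correspond to the edges of $\Gamma_w$. The algebra $A$
is generated by their sums over the edges at each vertex. If $\Gamma_w$ is a
forest, we can solve for the edge terms by removing leaves successively, so
$A=R^K$. If $\Gamma_w$ contains a cycle, that cycle has even length. The
incidence matrix then has rank less than the number of edges, so $A\ne R^K$
already in degree one.
\end{proof}

For example, take $n=4$ and $G/P_I=G/P_J=\mathrm{Gr}(2,4)$. The graph of the
open orbit is a square, so the corresponding component is not normal.

\subsection{The trianguline variety}
Let $F/\mathbb Q_p$ be a finite extension with residue field of cardinality
$q$. Let $\bar r$ be a continuous $n$-dimensional mod $p$ representation of
its absolute Galois group, and let $X_{\mathrm{tri}}(\bar r)$ be the
trianguline variety, as in \cite{BHS19}. A point $x=(r,\underline\delta)$ is
\emph{generic crystalline} if $r$ is crystalline and the eigenvalues of its
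linearized crystalline Frobenius satisfy
$\varphi_i/\varphi_j\notin\{1,q\}$ for $i\ne j$.

We use the following form of Wu's local model theorem \cite{Wu24}. For a
generic crystalline point $x$, there is a closed point $y$ of some $X_w^J$
for the group $\mathrm{GL}_n^{[F:\mathbb Q_p]}$ over the coefficient field,
and a complete Noetherian local ring that is formally smooth over both
$\widehat\CO_{X_{\mathrm{tri}}(\bar r),x}$ and $\widehat\CO_{X_w^J,y}$.

\begin{cor}\label{cor:tri}
The rigid space $X_{\mathrm{tri}}(\bar r)$ is normal and Cohen--Macaulay at
every generic crystalline point.
\end{cor}

\begin{proof}
In characteristic zero, both properties are insensitive to extension of the
ground field. They hold for an excellent local ring if and only if they hold
for its completion. They also ascend and descend along formally smooth local
homomorphisms of complete Noetherian local rings. The assertion now follows
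from Theorem~\ref{thm:main}.
\end{proof}

\section{Divisors and the Gorenstein property}\label{sec:divisors}

\subsection{Boundary divisors}
Fix $J\subset S$ and $w\in W^J$, and write $P=P_J$. We have
$X_w^J=G\times^BV_w$, where $V_w\subset G/P\times\fb$ is the fiber over the
base point of $G/B$. This bundle is Zariski-locally trivial. Thus $V_w$ is
normal and Cohen--Macaulay, and it suffices to study its singularities.

For $z\in W^J$, put $C_z=BzP/P$ and
$N(z)=\{\beta>0\mid z^{-1}\beta<0\}$. Let $U_z$ be the product of the root
subgroups for $N(z)$. Since $z$ is minimal in its coset,
$\fb\cap\Ad_z\fp$ is the sum of $\ft$ and the root spaces of the positive
roots outside $N(z)$. The variety
\[
V_z^\circ=\{(gP,x)\in C_z\times\fb\mid x\in\Ad_g\fp\}
\cong U_z\times(\fb\cap\Ad_z\fp)
\]
is an affine space of dimension $\dim\fb$. The subset $V_w^\circ$ is open and
dense in $V_w$, and its complement is contained in $\bigcup_{z<w}V_z^\circ$.

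The projection $f:V_w\to\fb$ is proper and birational. It is finite over
$\fb_\reg$, and hence an isomorphism there. For $\beta>0$, let
$D_\beta\subset V_w$ be the strict transform of $H_\beta$.

For $\beta\in N(w)$, choose a general $h\in\ker\beta$ and set
\begin{equation}\label{eq:curve}
c_\beta(t)=\bigl(\exp(-e_\beta/t)\,wP,\ h+\tfrac t2\beta^\vee+e_\beta\bigr),
\qquad t\ne0 .
\end{equation}
The second coordinate equals
$\Ad_{\exp(-e_\beta/t)}(h+\frac t2\beta^\vee)$, so
$c_\beta(t)\in V_w^\circ$. The curve extends to $t=0$, with
$c_\beta(0)=(s_\beta wP,h+e_\beta)$. Since $h+e_\beta$ is regular, the curve
meets $D_\beta$ transversally at this smooth point of $V_w$. The point lies
on no other $D_{\beta'}$.

\begin{lemma}\label{lem:boundary}
The irreducible components of $V_w\setminus V_w^\circ$ are the divisors
$D_\beta$ for $\beta\in N(w)$.
\end{lemma}

\begin{proof}
Let $D$ be a component. It is a divisor because $V_w^\circ$ is affine. Its
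generic point lies in $V_z^\circ$ for some $z<w$ in $W^J$. The map $\kappa_J$
equals $W_Jw^{-1}\bar x$ on $V_w$, and it equals $W_Jz^{-1}\bar x$ on
$V_z^\circ$. Hence some $\sigma\in zW_Jw^{-1}$ fixes $\bar x$ at all points
of $D$. We have $\sigma\ne1$. The projection $V_z^\circ\to\ft$ is a trivial
fibration in affine spaces, so $\ft^\sigma$ must be a hyperplane. Thus
$\sigma=s_\beta$ for a positive root $\beta$, and $D$ is the closure of
$V_z^\circ\cap f^{-1}(H_\beta)$.

Since $s_\beta wW_J=zW_J$ and $z<w$, we have $\beta\in N(w)$. The root
$-w^{-1}\beta$ is positive and is not a root of the Levi factor of $P$. Its
$W_J$-conjugate $z^{-1}\beta$ is therefore positive. It follows that $D$
contains $(zP,h+e_\beta)$ for general $h\in\ker\beta$. This point lies over
$\fb_\reg$, so $D=D_\beta$.

Conversely, for $\beta\in N(w)$, the point $c_\beta(0)$ lies outside
$V_w^\circ$. By what we have just proved, a boundary component through it can
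only be $D_\beta$.
\end{proof}

\subsection{The class group and the canonical divisor}
For $\lambda\in\Lambda_J$, let $\CL_\lambda$ be the corresponding line bundle
on $G/P$, normalized to be nef when $\lambda$ is dominant. We use the same
symbol for its pullback to $V_w$.

\begin{prop}\label{prop:class}
\begin{enumerate}
\item The class group $\operatorname{Cl}(V_w)$ is free, with basis the
$D_\beta$ for $\beta\in N(w)$.
\item The canonical class is $-\sum_{\beta\in N(w)}D_\beta$.
\item Every line bundle on $V_w$ is isomorphic to some $\CL_\lambda$, and the
class of $\CL_\lambda$ is
\[
\sum_{\beta\in N(w)}\langle\lambda,-w^{-1}\beta^\vee\rangle D_\beta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The affine space $V_w^\circ$ has trivial class group and only constant units.
Hence (1) follows from Lemma~\ref{lem:boundary}.

We prove (2). For $\beta\in N(w)$, let $E_\beta$ be the closure of
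$V_w^\circ\cap f^{-1}(H_\beta)$. The function $\beta(x)$ is a coordinate on
$V_w^\circ$, and $f$ is an isomorphism at the generic point of every boundary
divisor. Therefore
\[
\operatorname{div}\beta(x)=D_\beta+E_\beta .
\]
On $V_w^\circ$, the map $f$ is given by $(u,y)\mapsto\Ad_uy$. Up to a nonzero
constant, its Jacobian is the determinant of $\operatorname{ad}y$ on
$\fb/(\fb\cap\Ad_w\fp)$, which is $\prod_{\beta\in N(w)}\beta(y)$. The
pullback of a volume form on $\fb$ thus has divisor
$\sum E_\beta\sim-\sum D_\beta$.

We prove (3). Choose a generator of $\CL_\lambda$ on the affine space $C_w$.
As a rational section on $V_w$, it has divisor supported on the $D_\beta$.
The first coordinate of \eqref{eq:curve} parametrizes the $T$-stable curve
joining $s_\beta wP$ to $wP$, on which $\CL_\lambda$ has degree
$\langle\lambda,-w^{-1}\beta^\vee\rangle$. The only point of this curve
outside $C_w$ is $t=0$. The order of the section at $t=0$ is therefore this
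degree, and by transversality it is the order along $D_\beta$.

Finally, let $\CL$ be any line bundle on $V_w$. By (1), it is associated with
a $\Gm$-stable divisor, so it is $\Gm$-linearized. The variety $V_w$ is the
relative spectrum over $\overline{C_w}$ of a nonnegatively graded algebra
with degree-zero part $\CO_{\overline{C_w}}$. By the graded Nakayama lemma,
$\CL$ has a homogeneous generator locally on $\overline{C_w}$. It is thus the
pullback of a line bundle on $\overline{C_w}$. Every line bundle on a
Schubert variety is the restriction of one on $G/P$ \cite{Mat88}, and this
completes the proof.
\end{proof}

\begin{thm}\label{thm:gor}
Let $w\in W^J$.
\begin{enumerate}
\item $X_w^J$ is Gorenstein if and only if there is $\lambda\in\Lambda_J$
with $\langle\lambda,\gamma^\vee\rangle=1$ for every $\gamma\in\Inv(w)$.
\item The following are equivalent: $X_w^J$ is smooth; $X_w^J$ is locally
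factorial; $w$ is a product of distinct elements of $S\setminus J$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $V_w$ is normal and Cohen--Macaulay, it is Gorenstein exactly when its
canonical class is Cartier. The map $\beta\mapsto-w^{-1}\beta$ is a bijection
from $N(w)$ to $\Inv(w)$. So (1) follows from Proposition~\ref{prop:class}.

We prove (2). Smooth varieties are locally factorial. If $V_w$ is locally
factorial, Proposition~\ref{prop:class} shows that
\[
\Lambda_J\longrightarrow\mathbb Z^{\Inv(w)},\qquad
\lambda\longmapsto(\langle\lambda,\gamma^\vee\rangle)_\gamma,
\]
is surjective. Its rank is at most the number of elements of $S\setminus J$
occurring in a reduced expression of $w$. Since $|\Inv(w)|=\ell(w)$, the
letters of such an expression are distinct and lie outside $J$.

Conversely, suppose that $w$ is such a product. Then $C=\overline{C_w}$ is
isomorphic to its Bott--Samelson resolution, and $T$ has a dense orbit in it.
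The boundary $\partial=C\setminus C_w$ has simple normal crossings, and its
strata are the $B$-orbits. The action of $B$ gives a morphism
\[
\fb\otimes\CO_C\longrightarrow\mathcal T_C(-\log\partial).
\]
At a $T$-fixed point, $\fb$ surjects onto the tangent space of the stratum,
and the weights of $T$ on the normal space are linearly independent. Thus the
morphism is surjective at the fixed points, and by $B$-equivariance it is
surjective everywhere. The total space of its kernel is a smooth irreducible
closed subvariety of $C\times\fb$, equal to $V_w^\circ$ over $C_w$. It is
therefore $V_w$.
\end{proof}

\begin{remark}
If $G/P$ is minuscule, its minuscule weight satisfies the condition of
Theorem~\ref{thm:gor}(1) for every $w\in W^J$. All components of
$\tg\times_\fg\tg_J$ are then Gorenstein. On the other hand, $X_w^J$ is not
Gorenstein when three elements of $\Inv(w)$ satisfy
$\gamma_1^\vee+\gamma_2^\vee=\gamma_3^\vee$. For $\mathrm{GL}_3$,
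$J=\emptyset$ and $w=w_0$, this recovers the example of \cite{HHS24}.
\end{remark}

\end{document}
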